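\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Yscr}{\mathscr{Y}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\widetilde}

\begin{document}

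\title[Rank functions of graphs and curves]{Graphs whose rank function is the rank function of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all loopless graphs $G$ for which there are a smooth projective curve $X$ and distinct points $P_v\in X$, indexed by the vertices, such that the Baker--Norine rank of every divisor $D$ on $G$ equals the rank of $\sum D(v)P_v$ on $X$. They are the multiples of trees, the multiples of cycles, and a family defined by an ultrametric inequality on edge multiplicities. The simple ones are the trees, the cycles and the complete multipartite graphs. In each case $X$ can be chosen with reduction graph $G$, in any residue characteristic. In particular, all divisors on a complete multipartite graph lift to one curve with their ranks preserved, and Caporaso's algebraic rank agrees with the combinatorial rank on these graphs.
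\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

\subsection{Introduction}
Baker and Norine \cite{BN} attached to each divisor $D$ on a finite graph $G$ a rank $r_G(D)$, and proved that it obeys a Riemann--Roch formula of the same shape as the one for curves. By Baker's Specialization Lemma \cite{B}, this rank is an upper bound for the rank of any divisor that specializes to $D$ on a curve with reduction graph $G$. The bound is often not attained \cite{ABBR, Car}. The subject of this paper is the opposite extreme, in which the two rank functions are the same function.

A \emph{graph} will be a finite connected multigraph without loops and with at least two vertices. We write $V$ for its vertex set, $g$ for its genus and $m_{uv}$ for the number of edges between $u$ and $v$. Let $\KK$ be a complete discrete valuation field with ring of integers $R$, uniformizer $\pi$ and algebraically closed residue field $k$. By a \emph{model with reduction graph $G$} we mean a regular, flat, projective $R$-scheme $\Xscr$ whose generic fiber $X$ is a smooth curve and whose special fiber is a nodal union of smooth rational curves with dual graph $G$. Let $\tau\colon X(\KK)\to V$ be the specialization map.

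Kawaguchi and Yamaki \cite{KY} wished to relate the Riemann--Roch formula on $G$ to that on $X$. They asked which graphs have a model satisfying the following condition (C), and they also studied its variant (F).
\begin{enumerate}
\item[(C)] Each divisor supported at rational points of the metric graph of $G$ is the specialization of a divisor of the same rank on $X_{\overline\KK}$.
\item[(F)] Each divisor on $G$ is the specialization of a divisor of the same rank on $X$.
\end{enumerate}
They answered the question for hyperelliptic graphs \cite{KY} and for graphs of genus $3$ \cite{KY2}. Cartwright, Jensen and Payne \cite{CJP} proved (C) for generic chains of loops. As far as we know, every infinite family for which (C) or (F) has been established consists of graphs of treewidth at most $2$.

There are signs that something similar happens for some very dense graphs. Ranks on $K_n$ and $K_{m,n}$ can be computed explicitly \cite{CL, DL, FF}. The gonality sequences of these graphs are those of smooth curves on $\PP^2$ and $\PP^1\times\PP^1$ \cite{CP, CDJP}. Closest to the present work, Aono, Burkholder, Craig, Dikobe, Jensen and Norris \cite{ABCDJN} showed that the splitting types occurring on $K_n$ are exactly those occurring on plane curves of degree $n$.

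We consider a condition stronger than (F), in which a single choice of points serves for all divisors.

\begin{Question}\label{q}
Which graphs $G$ have a model with the following property?
\begin{enumerate}
\item[(S)] There are points $P_v\in X(\KK)$ with $\tau(P_v)=v$ such that
\begin{equation}\label{eq:S}
r_X\Bigl(\sum_{v\in V}D(v)P_v\Bigr)=r_G(D)\qquad\text{for all }D\in\Div(G).
\end{equation}
\end{enumerate}
\end{Question}

We answer Question~\ref{q} for all graphs. For an integer $\mu\geq1$, the \emph{multiple} $\mu G$ is obtained by replacing each edge of $G$ with $\mu$ parallel edges. Cycles are understood to have at least three vertices.

\begin{Definition}\label{def:ultra}
A graph is \emph{of ultrametric type} if $V=V_1\sqcup V_0$, with $V_1\neq\emptyset$ and $V_0$ possibly empty, in such a way that
\begin{enumerate}
\item $m_{uw}\leq\max\{m_{uv},m_{vw}\}$ for all $u,v,w\in V_1$;
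\item each vertex of $V_0$ is joined to each vertex of $V_1$ by one edge, and has no other edges.
\end{enumerate}
\end{Definition}

A simple graph is of ultrametric type exactly when non-adjacency is transitive, that is, when it is complete multipartite.

\begin{Theorem}\label{thm:main}
Let $\KK$ be as above, of any residue characteristic. For a graph $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is a multiple of a tree, a multiple of a cycle, or of ultrametric type.
\item[(ii)] There is a model with reduction graph $G$ that satisfies \textup{(S)}.
\item[(iii)] Over some field, there are a smooth, projective, geometrically irreducible curve $X$ and distinct rational points $P_v\in X$ for which \eqref{eq:S} holds.
\end{enumerate}
\end{Theorem}

No degeneration is involved in (iii). Thus the rank function of a graph outside the list (i) does not arise from distinct points on any curve at all. For simple graphs the obstruction is purely combinatorial.

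\begin{Corollary}\label{cor:simple}
For a simple graph $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is a tree, a cycle, or a complete multipartite graph.
\item[(ii)] There is a model with reduction graph $G$ that satisfies \textup{(S)}.
\item[(iii)] The rank is supermodular: $r_G(D\vee E)+r_G(D\wedge E)\geq r_G(D)+r_G(E)$ for all $D$ and $E$, where $\vee$ and $\wedge$ denote the coefficientwise maximum and minimum.
\item[(iv)] Every divisor of rank $0$ is linearly equivalent to only one effective divisor.
\end{enumerate}
\end{Corollary}

Caporaso \cite{Ca} defined the algebraic rank
\[
r^{\mathrm{alg}}_G(D)=\max_{X_0}\ \min_{E\sim D}\ \max_{L}\ \bigl(h^0(X_0,L)-1\bigr),
\]
where $X_0$ is a nodal curve over $k$ with rational components and dual graph $G$, and $L$ is a line bundle of multidegree $E$. She conjectured that it equals $r_G(D)$. The conjecture is false in general \cite{CLM}, but Theorem~\ref{thm:main} proves it for a class of unbounded treewidth.

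\begin{Corollary}\label{cor:Caporaso}
Let $G$ be as in Theorem~\ref{thm:main}\textup{(i)}, for instance a complete multipartite graph. Then $G$ has a model satisfying \textup{(F)}, and $r^{\mathrm{alg}}_G(D)=r_G(D)$ for all $D\in\Div(G)$.
\end{Corollary}

\subsection{Remarks}

\begin{Remark}
A hyperelliptic graph has a model satisfying (C) if and only if it has one satisfying (F) \cite[\S\S1, 8]{KY}. This equivalence does not extend to all graphs. The graph $K_9$ has a model satisfying (S), but in characteristic $0$ it has none satisfying (C); see Example~\ref{eg:K9}.
\end{Remark}

\begin{Remark}
In degree $0$, the equality \eqref{eq:S} says that $D\mapsto\sum D(v)P_v$ embeds the Jacobian of $G$ into that of $X$. So (S) forces the differences $P_u-P_v$ to be torsion, and the curves in Theorem~\ref{thm:main} are very special.
\end{Remark}

\begin{Remark}
We do not classify the graphs that satisfy only (F), nor those that satisfy (C). We also do not treat loops or vertex weights, which are allowed in \cite{KY}.
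\end{Remark}

\subsection{Strategy of the proof and other results}
The main construction is a plane curve on which the rows of the Laplacian of $G$ are divisors of functions. Let $G$ be of ultrametric type and let $F$ be a field. Suppose we are given distinct polynomials $q_v\in F[x]$ for $v\in V_1$, with $\deg(q_u-q_v)=m_{uv}$ for $u\neq v$, and distinct elements $a_w\in F$ for $w\in V_0$. Put
\begin{equation}\label{eq:f}
f_v=y-q_v(x)\ \ (v\in V_1),\qquad f_w=x-a_w\ \ (w\in V_0),\qquad f=\prod_{v\in V}f_v.
\end{equation}

\begin{Theorem}\label{thm:curve}
Let $t\in F^\times$ be such that the affine curve $Y=\{f=t\}$ is smooth. Then its normal completion $X$ is smooth and geometrically irreducible of genus $g$. The complement $X\smallsetminus Y$ consists of rational points $P_v$, one for each $v\in V$, and these satisfy \eqref{eq:S}. Moreover, $\sum_v(\val(v)-2)P_v$ is a canonical divisor of $X$.
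\end{Theorem}

The proof does not use the Riemann--Roch formula on $G$. For these graphs, therefore, that formula is a special case of the one on $X$.

To prove Theorem~\ref{thm:curve} we write down a basis of every Riemann--Roch space. It consists of powers of $x$ times the partial products of the $f_v$, taken in a greedy order. Such orders go back to Bhargava \cite{Bh}, and were studied on ultrametric spaces by Grinberg and Petrov \cite{GP}. The point here is that, after a linear equivalence, a greedy order can be made periodic. We deduce this from an exchange inequality of the kind used in discrete convex analysis \cite{Mu}.

The converse has two steps. Supermodularity determines the underlying simple graph. Subtracting the polar part of $f_v$ at one of the points then produces a function whose existence forces the ultrametric inequality.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:graphs} constructs the greedy orders, and Section~\ref{sec:curves} proves Theorem~\ref{thm:curve} and builds the corresponding models. Multiples of trees and cycles are treated in Section~\ref{sec:multiples}, and the converse in Section~\ref{sec:converse}. Section~\ref{sec:proofs} completes the proofs and gives examples.

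\section{Preliminaries}\label{sec:prelim}

\subsection{Divisors on a graph}
A divisor on $G$ is a sum $D=\sum_vD(v)[v]$ with integer coefficients. We put $H=\sum_v[v]$ and $D^+=D\vee0$, and $b^+=\max\{b,0\}$ for $b\in\ZZ$. The group of principal divisors is generated by
\[
\Delta_v=\val(v)[v]-\sum_um_{uv}[u]\qquad(v\in V).
\]
We write $D\sim E$ if $D-E$ is principal, and $|D|$ for the set of effective divisors equivalent to $D$. By definition, $r_G(D)+1$ is the least degree of an effective divisor $E$ with $|D-E|=\emptyset$. In particular,
\begin{equation}\label{eq:upper}
|N|=\emptyset\quad\Longrightarrow\quad r_G(D)+1\leq\deg(D-N)^+.
\end{equation}

A total order $<$ on $V$ determines a divisor $\nu$ by $\nu(v)=\sum_{u<v}m_{uv}-1$. It has degree $g-1$, and $|\nu|=\emptyset$ \cite[Lemma~3.2]{BN}. Taking $N=\nu$ in \eqref{eq:upper} gives the following form of Dhar's burning test.

\begin{Lemma}\label{lem:burn}
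Let $<$ be a total order on $V$ with first vertex $w$. If $D(v)<\sum_{u<v}m_{uv}$ for all $v\neq w$, then $r_G(D)\leq\max\{D(w),-1\}$.
\end{Lemma}

\subsection{A criterion for the equality of ranks}
Given rational points $P_v$ on a curve $X$, we write $\wt D=\sum_vD(v)P_v$ and $h^0(\wt D)=r_X(\wt D)+1$.

\begin{Lemma}\label{lem:criterion}
The equality \eqref{eq:S} holds provided that, for every $D\in\Div(G)$,
\begin{enumerate}
\item[(a)] $h^0(\wt D)>0$ implies $|D|\neq\emptyset$, and
\item[(b)] there is a divisor $N$ with $|N|=\emptyset$ and $\deg(D-N)^+=h^0(\wt D)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (b) and \eqref{eq:upper}, we have $r_G(D)\leq r_X(\wt D)$. If $E$ is effective of degree at most $r_X(\wt D)$, then $h^0(\wt D-\wt E)>0$, so $|D-E|\neq\emptyset$ by (a). Hence $r_G(D)\geq r_X(\wt D)$.
\end{proof}

\section{Graphs of ultrametric type}\label{sec:graphs}

In this section and the next, $G$ is of ultrametric type and $n=\#V_1$. For $z\in\ZZ^{V_1}$ and $B\subseteq V_1$ we put $\Delta z=\sum_{v\in V_1}z_v\Delta_v$ and $z(B)=\sum_{v\in B}z_v$. For each integer $h\geq0$, the relation $m_{uv}\leq h$ is an equivalence relation on $V_1$. Let $B_h(v)$ be the class of $v$.

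\begin{Lemma}\label{lem:exchange}
If $z(V_1)=1$, then $(\Delta z)(v)\geq\val(v)$ for some $v\in V_1$.
\end{Lemma}

\begin{proof}
For large $h$ the only class is $V_1$. A class of level $h\geq1$ on which $z$ has positive sum contains a class of level $h-1$ with the same property. Descending in this way, we find $v$ such that $z_v\geq1$ and $z(B_h(v))\geq1$ for all $h\geq0$. Since $m_{uv}$ is the number of $h\geq0$ with $u\notin B_h(v)$, we have
\[
\sum_{u\in V_1}m_{uv}z_u=\sum_{h\geq0}\bigl(1-z(B_h(v))\bigr)\leq0.
\]
Therefore $(\Delta z)(v)=\val(v)z_v-\sum_{u\in V_1}m_{uv}z_u\geq\val(v)$.
\end{proof}

\begin{Proposition}\label{prop:order}
Every divisor class on $G$ has a representative $D$ and a total order $<$ on $V$ with the following properties. Write $V_1=\{v_1<\dots<v_n\}$ and put
\[
D_i=D+\sum_{u<v_i}\Delta_u,\qquad b_i=D_i(v_i).
\]
\begin{enumerate}
\item For each $i$, we have $D_i\geq b_i\sum_{v\in V_1}[v]$.
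\item The divisor $\nu$ of the order satisfies $D-\nu=\sum_{i=1}^n(b_i+1)[v_i]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textbf{Step 1.} We first order $V_1$. Let $E$ be any representative of the class. Choose real numbers $\epsilon_v\in(0,1)$ which, together with $1$, are linearly independent over $\QQ$. For $z\in\ZZ^{V_1}$ put
\[
Q(z)=\sum_{v\in V_1}z_v\Bigl(E(v)+\epsilon_v+\tfrac12(\Delta z)(v)-\tfrac12\val(v)\Bigr).
\]
If $e_v$ is the standard basis vector, then
\begin{equation}\label{eq:increment}
Q(z+e_v)-Q(z)=(E+\Delta z)(v)+\epsilon_v.
\end{equation}
The quadratic part of $Q$ is half the sum of $(z_u-z_v)^2$ over the edges $uv$ of $G$, where $z$ is extended by zero to $V_0$. It is positive definite on the hyperplane $z(V_1)=0$, because $G$ is connected. Also, $Q$ is injective by the choice of the $\epsilon_v$. So for each $j\in\ZZ$ it has a unique minimizer $z^j$ on $\{z\in\ZZ^{V_1}\mid z(V_1)=j\}$.

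Lemma~\ref{lem:exchange}, applied to $z^i-z^{i-1}$, gives a vertex $v=v_i$ such that $(\Delta(z^i-e_v))(v)\geq(\Delta z^{i-1})(v)$. By \eqref{eq:increment} and the minimality of $z^{i-1}$,
\[
Q(z^{i-1}+e_v)-Q(z^{i-1})\leq Q(z^i)-Q(z^i-e_v)\leq Q(z^i)-Q(z^{i-1}).
\]
By uniqueness, $z^i=z^{i-1}+e_{v_i}$.

Let $\mathbf 1=\sum_{v\in V_1}e_v$. The divisor $\Delta\mathbf 1$ has coefficient $\#V_0$ at each vertex of $V_1$, so
\[
Q(z+\mathbf 1)=Q(z)+Q(\mathbf 1)+\#V_0\cdot z(V_1).
\]
It follows that $z^n=z^0+\mathbf 1$. Thus $v_1,\dots,v_n$ is an enumeration of $V_1$.

Put $D=E+\Delta z^0$. Since $z^i$ minimizes $Q$ among the vectors $z^{i-1}+e_v$, and $0<\epsilon_v<1$, the formula \eqref{eq:increment} shows that
\begin{equation}\label{eq:greedy}
D+\sum_{j<i}\Delta_{v_j}\ \text{ attains its minimum over $V_1$ at $v_i$}\qquad(1\leq i\leq n).
\end{equation}

\textbf{Step 2.} We now insert the vertices $w\in V_0$. Adding $\Delta_w$ raises the coefficient at $w$ by $n$, lowers every coefficient on $V_1$ by $1$, and changes nothing else. This does not disturb \eqref{eq:greedy}, so we may assume that $0\leq D(w)\leq n-1$ for all $w\in V_0$. Place $w$ in the order so that exactly $D(w)+1$ vertices of $V_1$ precede it.

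By \eqref{eq:greedy}, we have $D_i(v)\geq b_i$ for $v\in V_1$. If $v_i<w$, then $D_i(w)=D(w)-(i-1)\geq0$. If $w<v_i$, then $D_i(w)=D(w)-(i-1)+n>0$. This proves (1). Finally, $\nu(w)=D(w)$ by construction, and $b_i=D(v_i)-\sum_{u<v_i}m_{uv_i}=D(v_i)-\nu(v_i)-1$. This proves (2).
\end{proof}

\section{Curves attached to graphs of ultrametric type}\label{sec:curves}

\subsection{Points at infinity}
Let $f$, $Y$ and $X$ be as in Theorem~\ref{thm:curve}. The function $x$ makes $Y$ a finite flat cover of degree $n$ of $\mathbb{A}^1\smallsetminus\{a_w\mid w\in V_0\}$.

\begin{Lemma}\label{lem:infinity}
The complement $X\smallsetminus Y$ consists of rational points $P_v$, $v\in V$, and
\[
x^*(\infty)=\sum_{v\in V_1}P_v,\qquad\zero(f_v)=\wt{\Delta_v}\quad(v\in V).
\]
The curve $X$ is smooth and geometrically irreducible of genus $g$, and $\sum_v(\val(v)-2)P_v$ is canonical.
\end{Lemma}

\begin{proof}
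For $v\in V_1$, the polynomial $c_v=\prod_{w\in V_0}f_w\cdot\prod_{u\in V_1\smallsetminus\{v\}}(q_v-q_u)$ has degree $\val(v)\geq1$. The substitution $y=q_v+s/c_v$ turns $f=t$ into
\[
s\prod_{u\in V_1\smallsetminus\{v\}}\Bigl(1+\frac{s}{c_v(q_v-q_u)}\Bigr)=t.
\]
This equation has coefficients in $F[[1/x]]$ and reduces to $s=t$. By Hensel's lemma it has a solution which is a unit. We obtain $n$ distinct roots $y\in F((1/x))$, and so $n$ rational points $P_v$ that make up the fiber over $\infty$. At $P_v$ we have $\ord x=-1$, $\ord f_v=\val(v)$, and $\ord f_u=-m_{uv}$ for all $u\in V\smallsetminus\{v\}$.

For $w\in V_0$, put $\eta=1/y$. The equation
\[
t\eta^n=\prod_{w'\in V_0}f_{w'}\cdot\prod_{v\in V_1}(1-q_v\eta)
\]
is Eisenstein in $\eta$ over $F[[x-a_w]]$. So there is one point $P_w$ over $a_w$, and it is rational. At this point $\ord y=-1$, $\ord f_w=n=\val(w)$, and $\ord f_u=-m_{uw}$ for $u\neq w$. This proves the two displayed formulas of the lemma. As $X$ is regular and the added points are rational, $X$ is smooth.

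Let $X'$ be a component of $X_{\overline F}$ and let $A=\{v\mid P_v\in X'\}$. The set $A$ is not empty, since $Y$ is affine. For $v\in A$, the degree of $\zero(f_v)$ on $X'$ is the number of edges from $v$ to $V\smallsetminus A$, and it must be zero. Hence $A=V$, and $X$ is geometrically irreducible.

The form $\omega=dx/\partial_yf=-dy/\partial_xf$ has no zeros or poles on $Y$. On $X$ we have
\[
\partial_yf=t\sum_{v\in V_1}\frac1{f_v},\qquad\partial_xf=t\sum_{w\in V_0}\frac1{f_w}-t\sum_{v\in V_1}\frac{q_v'}{f_v}.
\]
At $P_v$ with $v\in V_1$, the first function has order $-\val(v)$ and $dx$ has order $-2$. At $P_w$ with $w\in V_0$, the second has order $-\val(w)$ and $dy$ has order $-2$. Thus $\zero(\omega)=\sum_v(\val(v)-2)P_v$, and this divisor has degree $2g-2$.
\end{proof}

\subsection{Ranks of divisors at infinity}

\begin{Proposition}\label{prop:splitting}
Let $D$ and $b_1,\dots,b_n$ be as in Proposition~\ref{prop:order}. Then
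\[
x_*\OO_X(\wt D)\cong\OO_{\PP^1}(b_1)\oplus\dots\oplus\OO_{\PP^1}(b_n).
\]
\end{Proposition}

\begin{proof}
Put $\varphi_i=\prod_{u<v_i}f_u$. By Lemma~\ref{lem:infinity} and Proposition~\ref{prop:order}(1),
\[
\wt D+\zero(\varphi_i)=\wt{D_i}\geq b_i\,x^*(\infty).
\]
So $\varphi_i$ defines a map $\OO_{\PP^1}(b_i)\to x_*\OO_X(\wt D)$. Since $\varphi_i$ has degree $i-1$ in $y$, the functions $\varphi_1,\dots,\varphi_n$ are a basis of $F(X)$ over $F(x)$. Hence $\bigoplus_i\OO_{\PP^1}(b_i)\to x_*\OO_X(\wt D)$ is injective with torsion cokernel. By Proposition~\ref{prop:order}(2), the source has Euler characteristic
\[
\sum_i(b_i+1)=\deg(D-\nu)=\deg D+1-g.
\]
The target has the same Euler characteristic, because $X$ has genus $g$. So the cokernel vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
In view of Lemma~\ref{lem:infinity}, it remains to check the conditions of Lemma~\ref{lem:criterion}. Since $\wt{\Delta_v}$ is principal, they depend only on the class of $D$. So we may take $D$ as in Proposition~\ref{prop:order}. Then Proposition~\ref{prop:splitting} gives
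\begin{equation}\label{eq:formula}
h^0(\wt D)=\sum_{i=1}^n(b_i+1)^+=\deg(D-\nu)^+,
\end{equation}
which is (b). If this number is positive, then some $b_i$ is non-negative, and $D_i\in|D|$. This is (a).
\end{proof}

\subsection{Regular models}

\begin{Proposition}\label{prop:model}
A graph of ultrametric type has a model that satisfies \textup{(S)}.
\end{Proposition}

\begin{proof}
\textbf{Step 1.} We choose the polynomials. A bar denotes reduction modulo $\pi$. Take $a_w\in R$ with distinct reductions. For $1\leq h\leq\max_{u,v\in V_1}m_{uv}$, assign elements of $R$ with distinct reductions to the classes $B_{h-1}(v)$. Let the element assigned to $B_{h-1}(v)$ be the coefficient of $x^h$ in $q_v$. If $m_{uv}\geq1$, then both $q_u-q_v$ and its reduction have degree $m_{uv}$. The reduction has a nonzero linear term, hence a nonzero derivative.

Now choose the constant terms one after another. Avoiding finitely many residues each time, we can arrange that the curves $\{\bar f_v=0\}\cong\mathbb{A}^1_k$ are distinct, meet transversally, and have no triple points. Then $\{\bar f=0\}$ is a nodal curve with dual graph $G$. Put
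\[
\Yscr=\Spec R[x,y]/(f-\pi).
\]

\textbf{Step 2.} We show that the generic fiber $Y$ of $\Yscr$ is smooth. At a point $(x,y)\in Y(\overline\KK)$ we have $df=\pi\sum_vdf_v/f_v$, and $|f_v|<1$ for some $v$.

If $|x|,|y|\leq1$, there are one or two such $v$, and their differentials have linearly independent reductions. So $df\neq0$. If $|x|>1$, then $|f_w|>1$ for $w\in V_0$ and $|f_u-f_v|\geq1$ for distinct $u,v\in V_1$. So there is exactly one such vertex, it lies in $V_1$, and its term dominates in $\partial_yf$. If $|x|\leq1<|y|$, there is again exactly one such vertex, it lies in $V_0$, and its term dominates in $\partial_xf$.

Thus Theorem~\ref{thm:curve} applies with $t=\pi$, and gives $X$ and points $P_v$ that satisfy \eqref{eq:S}. The scheme $\Yscr$ is regular, since at a node of the special fiber it has an equation $\text{(unit)}\cdot f_uf_v=\pi$.

\textbf{Step 3.} By resolution of singularities, $\Yscr$ is an open subscheme of a regular projective model $\Xscr$ of $X$. (See \cite[Chapters 8 and 9]{Liu} for the facts on arithmetic surfaces used here.) Choose $\Xscr$ so that its special fiber $\Xscr_0$ has as few components as possible. Let $K$ be a relative canonical divisor. A component $E$ of $\Xscr_0$ disjoint from $\Yscr$ has $E^2<0$ and is not a $(-1)$-curve, so $K\cdot E\geq0$. The closure $C_v$ of $\{\bar f_v=0\}$ has multiplicity one, and
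\[
-C_v^2=C_v\cdot(\Xscr_0-C_v)\geq\val(v).
\]
By adjunction,
\[
2g-2=K\cdot\Xscr_0\geq\sum_v\bigl(2p_a(C_v)-2-C_v^2\bigr)\geq\sum_v(\val(v)-2)=2g-2.
\]
Hence each $C_v$ is a smooth rational curve, and it meets the other components only at the nodes in $\Yscr$. As $\Xscr_0$ is connected, it is the union of the $C_v$. So $\Xscr$ has reduction graph $G$.

Finally, the divisor of $f_v$ on $\Xscr$ is the sum of $C_v$ and the closure of $\wt{\Delta_v}$. Intersecting with $C_v$ gives $\sum_{u:\,\tau(P_u)=v}\Delta_v(u)=\val(v)>0$. The only positive coefficient of $\Delta_v$ is the one at $v$, so $\tau(P_v)=v$.
\end{proof}

\section{Multiples of trees and cycles}\label{sec:multiples}

\begin{Proposition}\label{prop:multiples}
If $G_1$ is a tree or a cycle and $\mu\geq1$, then $G=\mu G_1$ has a model that satisfies \textup{(S)}.
\end{Proposition}

\begin{proof}
\textbf{Step 1.} We start with a model $\Xscr_1$ with reduction graph $G_1$, and rational points $Q_v$ of its generic fiber $X_1$ that specialize to $v$. For a tree, we obtain $\Xscr_1$ from $\PP^1_R$ by repeatedly blowing up smooth points of the special fiber, and we take any such points. For a cycle with vertex set $\ZZ/\ell\ZZ$, we take the minimal regular model of the Tate curve with period $\pi^\ell$, and $Q_i=\pi^i$. A divisor $E$ of degree $0$ on the cycle is principal if and only if $\sum_i iE(i)\equiv0\pmod\ell$, and the same holds for $\sum_iE(i)Q_i$.

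Write $h_1(E)=h^0(X_1,\sum_vE(v)Q_v)$. For a tree, $h_1(E)=(\deg E+1)^+$. For a cycle, $h_1(E)=1$ if $E$ is principal, and $h_1(E)=(\deg E)^+$ otherwise. In both cases $h_1(E)>0$ implies $|E|\neq\emptyset$ on $G_1$.

\textbf{Step 2.} There is a morphism $\bar x$ from the special fiber of $\Xscr_1$ to $\PP^1_k$ which is an isomorphism on each component and sends each reduction $\bar Q_v$ to $\infty$. For a tree, build it one component at a time. For a cycle, prescribe distinct finite values at the nodes. Since $H^1(\OO(\sum\bar Q_v))=0$, the function $\bar x$ lifts to a finite morphism $x\colon\Xscr_1\to\PP^1_R$ whose polar divisor on $X_1$ is $\sum Q_v$.

Choose a monic $p\in R[z]$ of degree $\mu$ whose reduction is unramified over the images of the nodes. Let $\Xscr$ be the fiber product of $x$ and $p\colon\PP^1_R\to\PP^1_R$. It is \'etale over $\Xscr_1$ at the points over the nodes, and \'etale over the $z$-line $\PP^1_R$ at all other closed points. Over each component lies one copy of $\PP^1_k$, and over each node lie $\mu$ nodes. So $\Xscr$ is a model with reduction graph $G$.

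Over $Q_v$ there is a single point $P_v$. It is rational, it has ramification index $\mu$, and $z$ has a simple pole there. If $A$ is the coordinate ring of $X_1\smallsetminus\{Q_v\}_v$, then that of $X\smallsetminus\{P_v\}_v$ is $\bigoplus_{j=0}^{\mu-1}Az^j$. At each $P_v$, nonzero elements of different summands have different orders modulo $\mu$. As for Kummer extensions \cite{Ma}, it follows that
\begin{equation}\label{eq:Kummer}
h^0(\wt D)=\sum_{j=0}^{\mu-1}h_1(D_j),\qquad\text{where }D_j=\sum_v\Bigl\lfloor\frac{D(v)-j}{\mu}\Bigr\rfloor[v].
\end{equation}

\textbf{Step 3.} We apply Lemma~\ref{lem:criterion}. The principal divisors of $G$ are $\mu$ times those of $G_1$, and $D\geq\mu D_j$ for $j\geq0$. So (a) follows from \eqref{eq:Kummer} and Step~1.

For (b), define $D_j$ by the same formula for all $j\in\ZZ$. Then $D_{j+1}\leq D_j$ and $D_{j+\mu}=D_j-H$. Hence all $D_j$ belong to an increasing chain $(E_d)_{d\in\ZZ}$ with $\deg E_d=d$, whose successive differences run cyclically through the vertices. Define
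\[
N_1=\begin{cases}
E_{-1}&\text{if $G_1$ is a tree},\\
E_0&\text{if $G_1$ is a cycle and $E_0$ is not principal on $G_1$},\\
E_1+E_{-1}-E_0&\text{otherwise.}
\end{cases}
\]
In the last case $E_{-1}\leq N_1\leq E_1$, and $N_1=E_0+[u]-[v]$ with $u\neq v$, so $N_1$ is not principal. In every case $|N_1|=\emptyset$ on $G_1$, and $\deg(E_d-N_1)^+=h_1(E_d)$ for all $d$.

Put $N=\mu N_1+(\mu-1)H$. If $N+\mu E\geq0$, then $N_1+E\geq0$. Hence $|N|=\emptyset$ on $G$. For an integer $c$, the numbers $\lfloor(c-j)/\mu\rfloor$ with $0\leq j<\mu$ differ by at most $1$ and have sum $c-\mu+1$. So their positive parts have sum $(c-\mu+1)^+$. Taking $c=D(v)-\mu N_1(v)$ and summing over $v$, we get
\[
\deg(D-N)^+=\sum_{j=0}^{\mu-1}\deg(D_j-N_1)^+=\sum_{j=0}^{\mu-1}h_1(D_j)=h^0(\wt D).\qedhere
\]
\end{proof}

\section{Graphs whose rank function comes from a curve}\label{sec:converse}

\subsection{The underlying simple graph}
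Consider the following property of $G$.
\begin{enumerate}
\item[($*$)] If $|D|$ has more than one element, then $r_G(D)\geq1$.
\end{enumerate}

\begin{Lemma}\label{lem:super}
The condition \textup{(iii)} of Theorem~\ref{thm:main} implies that $r_G$ is supermodular, and supermodularity implies \textup{($*$)}.
\end{Lemma}

\begin{proof}
As the $P_v$ are distinct, $H^0(\wt D)$ and $H^0(\wt E)$ are subspaces of $H^0(\wt{D\vee E})$ with intersection $H^0(\wt{D\wedge E})$. This gives the first assertion. Now let $D\neq D'$ be equivalent effective divisors. Both $D-D'$ and $0$ have rank $0$, while $(D-D')\wedge0$ has negative degree. By supermodularity, $(D-D')^+$ has positive rank. So does $D$, because $D\geq(D-D')^+$.
\end{proof}

\begin{Lemma}\label{lem:neighbor}
Assume \textup{($*$)}. Let $a$ and $v$ be adjacent, and let $U$ be a connected set of vertices that contains neither $v$ nor a neighbor of $v$. Then $\sum_{u\in U}m_{au}\leq m_{av}$.
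\end{Lemma}

\begin{proof}
Suppose not. Then $U$ lies in the component $C$ of $G-v$ that contains $a$. Put $D=\sum_{u\in C}m_{uv}[u]$. Since $\sum_{u\in C}\Delta_u=D-(\deg D)[v]$, the property ($*$) gives $r_G(D)\geq1$.

List the vertices as follows. Begin with $U$, in such a way that each vertex but the first has an earlier neighbor. Continue with $a$ and then $v$. Next list the rest of $C$, so that each vertex has an earlier neighbor in $C$. End with the remaining vertices, each having an earlier neighbor. This order satisfies the hypothesis of Lemma~\ref{lem:burn}; at the vertex $a$ this is what we have supposed. As $D$ vanishes on $U$, we get $r_G(D)\leq0$, a contradiction.
\end{proof}

Let $\overline G$ be the simple graph underlying $G$. Under ($*$), Lemma~\ref{lem:neighbor} has two consequences.
\begin{enumerate}
\item[(A)] If $u$ and $v$ are non-adjacent neighbors of $a$, then $m_{au}=m_{av}$.
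\item[(B)] No vertex outside a cycle of $\overline G$ has exactly one neighbor on that cycle.
\end{enumerate}
For (A), take $U=\{u\}$ and use symmetry. For (B), suppose that $a$ is the only neighbor of $v$ on the cycle, and let $U$ be the rest of the cycle. Then $\sum_{u\in U}m_{au}\geq2m_{av}$ by (A), contrary to the lemma.

The next lemma is a relative of Olariu's theorem on paw-free graphs \cite{Ol}.

\begin{Lemma}\label{lem:multipartite}
A connected simple graph that satisfies \textup{(B)} is a tree, a cycle, or a complete multipartite graph.
\end{Lemma}

\begin{proof}
Assume that it is neither a tree nor a cycle, and let $Z$ be a shortest cycle, of length $\ell$. Some vertex outside $Z$ has a neighbor on $Z$, and hence two. So $\ell\leq\ell/2+2$, and $Z$ is an induced cycle of length $3$ or $4$. Such a cycle is complete multipartite. Let $W$ be a maximal set of vertices that contains $Z$ and induces a complete multipartite graph.

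Suppose that $W$ is not the whole vertex set. Take $v\notin W$ with a neighbor $a\in W$, and let $T$ be the set of vertices of $W$ not adjacent to $v$.

We claim that $T$ lies in one part of $W$. Otherwise there are $u,u'\in T$ in different parts $A,A'$. By (B), no neighbor of $v$ forms a triangle with $u$ and $u'$. So all neighbors of $v$ in $W$ lie in $A\cup A'$, and we may assume $a\in A$. If there were a vertex $w$ in a third part, $v$ would have exactly one neighbor on the triangle $a,u',w$. Hence $W=A\cup A'$. Since $W$ contains a cycle, there is $a'\in A'\smallsetminus\{u'\}$. Applying (B) to the cycle $a,u',u,a'$, we see that $a'$ is adjacent to $v$. But then $u$ has exactly one neighbor on the triangle $v,a,a'$. This proves the claim.

So $T$ is contained in a part $A$. By the maximality of $W$, the set $T$ is neither empty nor equal to $A$. Take $u\in T$, $b\in A\smallsetminus T$ and $b'\in W\smallsetminus A$. Then $u$ has exactly one neighbor on the triangle $v,b,b'$, which again contradicts (B).
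\end{proof}

\begin{Corollary}\label{cor:underlying}
Assume \textup{($*$)}. Then either $G$ is a multiple of a tree or of a cycle, or $\overline G$ is complete multipartite and
\begin{equation}\label{eq:twins}
m_{uv}=0\quad\Longrightarrow\quad m_{uz}=m_{vz}\ \text{ for all }z\in V.
\end{equation}
\end{Corollary}

\begin{proof}
If $\overline G$ is a tree or a cycle of length at least $4$, then (A) shows that all of its edges have the same multiplicity. Otherwise $\overline G$ is complete multipartite by Lemma~\ref{lem:multipartite}. Non-adjacent vertices then have the same neighbors, and (A) gives \eqref{eq:twins}.
\end{proof}

\subsection{The ultrametric inequality}
So far only linear algebra in $F(X)$ has been used. The last step also uses multiplication.

\begin{Proposition}\label{prop:ultra}
If $G$ satisfies \eqref{eq:twins} and the condition \textup{(iii)} of Theorem~\ref{thm:main}, then $G$ is of ultrametric type.
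\end{Proposition}

\begin{proof}
If $G$ is simple, we can take $V_1=V$. Otherwise let $V_1$ be the set of endpoints of multiple edges, and put $V_0=V\smallsetminus V_1$. Since $\Delta_v$ has degree $0$ and rank $0$, there is a function $f_v$ on $X$ with divisor $\wt{\Delta_v}$. By \eqref{eq:twins},
\begin{equation}\label{eq:two}
m_{uw}\geq2\quad\Longrightarrow\quad m_{zu}+m_{zw}\geq2\ \text{ for all }z\neq u,w.
\end{equation}

\textbf{Step 1.} We construct the function $x$. Let $w\in V_1$, and choose $u$ with $m_{uw}\geq2$. By \eqref{eq:two}, Lemma~\ref{lem:burn} applies to $H$ and to $H-[w]$, with any order that begins $w,u$. It gives $r_G(H)\leq1$ and $r_G(H-[w])\leq0$. Clearly $r_G(H)\geq1$. So $H^0(\wt H)$ has a basis $1,x$, and $x$ has a simple pole at $P_w$ for each $w\in V_1$.

For $v\in V_0$, the function $f_v$ is a non-constant element of $H^0(\wt H)$, so it has the same poles as $x$. In particular $x$ is regular at $P_v$. Thus the polar divisor of $x$ is $\sum_{w\in V_1}P_w$, and so is that of $f_v$ for every $v\in V_0$. This is Definition~\ref{def:ultra}(2).

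\textbf{Step 2.} Call a triple of distinct vertices of $V_1$ \emph{bad} if the largest of its three multiplicities occurs only once. We must show that there is no bad triple. If there is one, choose it so that its smallest multiplicity $c$ is as small as possible, and name its vertices so that
\[
m_{uw}>m_{uv}\geq m_{vw}=c.
\]
By \eqref{eq:twins}, we have $c\geq1$.

At $P_w$, the function $f_v$ has a pole of order $c$ and $x$ has a simple pole. So there is a polynomial $p$ of degree $c$ such that $f_v-p(x)$ vanishes at $P_w$. This function is not zero, since it has a pole at $P_v$. It lies in $H^0(\wt E)$, where
\[
E(w)=-1,\qquad E(z)=\max\{c,m_{zv}\}\ \ (z\in V_1\smallsetminus\{w\}),\qquad E(z)=1\ \ (z\in V_0).
\]
Hence $r_G(E)\geq0$.

Take any order on $V$ that begins $w,u,v$. We have $E(u)=m_{uv}<m_{uw}$ and $E(v)=c<m_{vw}+m_{vu}$. We claim that $E(z)<m_{zw}+m_{zu}+m_{zv}$ for every other vertex $z$. If $z\in V_0$ or $m_{zv}\geq c$, then $E(z)=m_{zv}$, and the claim follows from \eqref{eq:two}. If $z\in V_1$ and $m_{zv}<c$, then the triples $\{z,v,w\}$ and $\{z,v,u\}$ are not bad, by the choice of $c$. So $m_{zw}=c=E(z)$ and $m_{zu}=m_{uv}\geq1$, and the claim holds again. Now Lemma~\ref{lem:burn} gives $r_G(E)=-1$, a contradiction.
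\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:model} and~\ref{prop:multiples} show that (i) implies (ii). Points with different specializations are distinct, so (ii) implies (iii). By Lemma~\ref{lem:super}, Corollary~\ref{cor:underlying} and Proposition~\ref{prop:ultra}, (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By Theorem~\ref{thm:main}, (i) implies (ii). The condition (iv) is a restatement of ($*$). So Lemma~\ref{lem:super} shows that (ii) implies (iii) and that (iii) implies (iv). By Corollary~\ref{cor:underlying}, (iv) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Caporaso}]
A model that satisfies (S) satisfies (F). The inequality $r_G^{\mathrm{alg}}(D)\geq r_G(D)$ follows by Caporaso's argument, recorded in \cite[\S8]{KY}. Namely, for $E\sim D$, the closure of $\wt E$ restricts to a line bundle of multidegree $E$ on the special fiber. By semicontinuity, this bundle has $h^0\geq r_G(D)+1$. The reverse inequality holds for every graph, by a theorem of Caporaso, Len and Melo \cite{CLM}.
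\end{proof}

\begin{Example}
Let $G=K_n$, with $V_1=V$. Theorem~\ref{thm:curve} applies to the Fermat curve $y^n-x^n=1$ over $\mathbb{C}$, so $r_G$ is the rank function of its $n$ points at infinity. The divisors of Proposition~\ref{prop:order} are those with $D(v_1)\leq\dots\leq D(v_n)\leq D(v_1)+n$, and \eqref{eq:formula} becomes
\[
r_G(D)+1=\sum_{i=1}^n\bigl(D(v_i)-i+2\bigr)^+.
\]
Formulas for this rank were found combinatorially in \cite{CL, FF, ABCDJN}. Here the summands are the contributions of the line bundles in Proposition~\ref{prop:splitting}. In the same way, the rank function of $K_{m,n}$ is that of the points at infinity of a smooth curve $a(x)b(y)=t$, where $a$ and $b$ are products of $m$ and $n$ distinct linear factors.
\end{Example}

\begin{Example}\label{eg:K9}
Assume that $\KK$ has characteristic $0$. We show that no model with reduction graph $K_9$ satisfies (C). Let $\Gamma$ be the metric graph of $K_9$, which has genus $g=28$. Split the vertices into three triangles $T_1,T_2,T_3$. Let $D$ consist of one point on each of the other $27$ edges, at distance less than $1/10$ from the midpoint.

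We claim that $r_\Gamma(D)\geq1$. The vertices form a rank-determining set \cite{Luo}, so by symmetry it is enough to move a point of $D$ to a given vertex $w\in T_1$. For $j=2,3$, let $c_j$ be the least distance from $T_1$ to a point of $D$ on an edge between $T_1$ and $T_j$. Move all points on these edges by $c_j$ toward $T_1$, and move the points between $T_2$ and $T_3$ by the signed distance $c_3-c_2$ toward $T_2$. This is a linear equivalence, and it brings at least two points onto $T_1$.

If none of them is at $w$, let $I$ be the open arc of $T_1$ that contains $w$ and is bounded by consecutive points of the divisor. Each edge leaving $I$ still has a point in its interior. Move those points toward $I$, and the two points at the ends of $I$ into $I$, all at the same speed. This again preserves the class. Whenever a point arrives at a vertex other than $w$, continue with the smaller arc that contains $w$. After finitely many steps a point reaches $w$, and the claim follows.

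The $1$-cycles of $\Gamma$ that avoid the $27$ edges are spanned by $T_1,T_2,T_3$. So the classes of the divisors $D$ fill an open subset of an affine subspace of dimension $g-3$, and the classes with rational support are dense in it. The specialization of $W^1_{g-1}(X_{\overline\KK})$ lies in a finite union of polytopes of dimension at most $\dim W^1_{g-1}(X_{\overline\KK})$ \cite{BR, Gu}. Hence (C) would give $\dim W^1_{g-1}(X_{\overline\KK})\geq g-3$. By Martens' theorem \cite[IV.5]{ACGH}, $X$ would be hyperelliptic. This contradicts the Specialization Lemma, since $\Gamma$ has gonality $8$ \cite{CP}.
\end{Example}

\end{document}
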